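\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newcommand{\qed}{\hfill $\Box$}
\title{Ternary cyclotomic polynomials having a coefficient close to $2p/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Given an odd prime $p$, let $M(p)$ be the largest absolute value of a coefficient of a cyclotomic polynomial $\Phi_{pqr}(x)$ with $p<q<r$ primes. Gallot and Moree showed that $M(p)>(2/3-\epsilon)p$ for large $p$, and it is now known that $0\le 2p/3-M(p)<3p^{3/4}\log p$. We determine the order of this difference for almost all primes. Up to a factor tending to infinity arbitrarily slowly, it is $\sqrt p\,(\log p)^{\delta/2}(\log\log p)^{3/4}$, where $\delta=0.086\ldots$ is the constant from the multiplication table problem. For infinitely many primes it is larger than this by a power of $\log p$. The large coefficients come from a construction that requires no lower bound on $q$ other than $q>p$.
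\end{abstract}

\section{Introduction}
Let $\Phi_n(x)=\sum_k a_n(k)x^k$ be the monic polynomial whose zeros are the primitive $n$th roots of unity, and let $A(n)=\max_k|a_n(k)|$ be its {\it height}. The height is $1$ unless $n$ has at least three distinct odd prime factors. The first case of interest is therefore the {\it ternary} one, $n=pqr$ with $2<p<q<r$ primes. Bang \cite{Bang} proved that $A(pqr)\le p-1$, so that
$$M(p)=\max\{A(pqr):\ p<q<r\}$$
exists. Sister Marion Beiter \cite{Beiter} conjectured that $M(p)\le (p+1)/2$, and M\"oller \cite{Mo} showed that $M(p)\ge (p+1)/2$. The conjecture was refuted in \cite{GM}. We write $\beta^*$ for the inverse of $\beta$ modulo $p$ in $[1,p-1]$.

\begin{Thm}\label{gm} {\rm (Gallot and Moree, 2009).}
Let $1\le\beta\le (p-3)/2$. Suppose that either $\beta^*<\beta$ and $p\le\beta+2\beta^*+1$, or $p-\beta\le\beta^*\le2\beta$. Then for every prime $q\equiv\beta\pmod p$ above an explicit threshold there is a prime $r>q$ with $A(pqr)\ge p-\beta$. Consequently $M(p)>(p+1)/2$ for $p\ge11$, and $M(p)\ge(2/3-\epsilon)p$ for $p>p_0(\epsilon)$.
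\end{Thm}
The threshold for $q$ can be of order $p^2$. A related construction of Moree and Ro\c su \cite{MR} does better for some $p$. Gallot and Moree conjectured that
$$D(p):=\frac{2p}3-M(p)$$
is never negative. This was proved by Juran, Moree, Riekert, Schmitz and V\"ollmecke \cite{J}, who completed an argument of Zhao and Zhang \cite{ZZ}. The sharpest published form of the last assertion of Theorem \ref{gm} is in \cite{CGMZ}.

\begin{Thm}\label{cgmz} {\rm (Cobeli, Gallot, Moree and Zaharescu, 2013).}
We have $D(p)<3p^{3/4}\log p$ for every $p$, and $D(p)\ll\sqrt p$ for infinitely many $p$.
\end{Thm}
Our main result gives the true order of $D(p)$ for almost all primes. Put
$$\delta=1-\frac{1+\log\log2}{\log2}=0.08607\ldots,\qquad \Delta(x)=(\log x)^{\delta}(\log\log x)^{3/2}.$$

\begin{Thm}\label{main}
Let $\psi(p)$ be any function tending to infinity. For all but $o(\pi(x))$ of the primes $p\le x$ we have
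$$\frac{2p}3-\psi(p)\sqrt{p\,\Delta(p)}\ \le\ M(p)\ \le\ \frac{2p}3-\frac{\sqrt{p\,\Delta(p)}}{\psi(p)}.$$
For these $p$ there is moreover a reduced class $u$ modulo $p$ such that, for every prime $q>p$ with $q\equiv\pm u\pmod p$, the lower bound holds for $A(pqr)$ with $r>q$ any prime in an explicit reduced class modulo $pq$.
\end{Thm}

Two results link $M(p)$ to factorizations of integers near multiples of $p$. The first is a counterpart of Theorem \ref{gm} without a threshold for $q$. The second is a converse.

\begin{Thm}\label{construction}
Let $p>3$ be a prime and let $u,v$ be positive integers with $3\nmid uv$ and $uv\equiv\pm3\pmod p$. Let $q>p$ be any prime with $q\equiv\pm u\pmod p$, and let $\alpha\in\{1,2\}$ satisfy $\alpha\equiv-pq\pmod 3$. If $r>q$ is a prime with
$$qr\equiv3\pmod p,\qquad \alpha pr\equiv-3\pmod q,$$
then $A(pqr)\ge\lfloor 2p/3\rfloor-5\max(u,v)$. In particular $D(p)\le5\max(u,v)+1$.
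\end{Thm}
{\tt Example}. Take $p=10067=74\cdot136+3$ and $q=p+74=10141$. For the corresponding primes $r$ we get $A(pqr)\ge6031$, whereas $(p+1)/2=5034$.\\

The constant $5$ has not been optimized. The family was suggested by computer-found entries of \cite[Table 2]{GM}, such as $(p,q,r)=(73,83,4241)$, where $-r$ satisfies the two congruences above.

\begin{Thm}\label{converse}
There is a constant $C$ such that for every sufficiently large prime $p$ one can find integers satisfying
\begin{equation}\label{fact}
uv=jp+e,\qquad u,v,j\ge1,\qquad 1\le|e|\le81,
\end{equation}
and $\max(u,v)\le C\,D(p)$.
\end{Thm}

Our last result concerns the primes that Theorem \ref{main} leaves out.

\begin{Thm}\label{exc}$~$\\
{\rm 1)} For every sufficiently large prime $p$ we have $\sqrt p\ll D(p)\ll p^{3/4}$.\\
{\rm 2)} Let $0<\epsilon<1/4$ be fixed. Then $D(p)\le p^{1/2+\epsilon}$ for all but $O(x^{1-\epsilon}\log x)$ primes $p\le x$.\\
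{\rm 3)} For every large $x$ there is a prime $p\in(x,2x]$ with
$$D(p)\gg\sqrt p\,(\log p)^{1/4}(\log\log p)^{-3/2}.$$
\end{Thm}
By part 3 and Theorem \ref{cgmz}, neither inequality of Theorem \ref{main} extends to all primes. Part 1 shows that $D(p)\to\infty$, as conjectured in \cite{J}. A conjecture in \cite{CGMZ} would give $D(p)\ll p^{1/2+\epsilon}$ for every $p$. This we do not prove. By Theorem \ref{converse} it would require points on the curves $uv\equiv e\pmod p$ far below the range $p^{3/4}$ reached by Weil's bound.

The function $\sqrt{n\Delta(n)}$ occurs in the work of Ford, Khan, Shparlinski and Yankov \cite{FKSY} on the largest difference between a residue modulo $n$ and its inverse, which leads to the equation $uv=jn-1$. They obtained it as a lower bound for almost all $n$, and our Proposition \ref{rare} is modelled on their argument. An upper bound $n^{1/2+o(1)}$ for almost all $n$ is proved in \cite{FKS}. Here we need the exact order, and for prime moduli (Proposition \ref{abundant}). For a survey of such questions see Shparlinski \cite{S}.

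\subsection{Some results of Kaplan, Ford and others}
The letter $\ell$ denotes a prime, $P^+(n)$ is the largest prime factor of $n$, and $\tau(n)$ is the number of divisors of $n$. A statement in square brackets stands for $1$ if it is true and for $0$ otherwise.

\begin{Lem}\label{kaplan} {\rm (Kaplan \cite{Kaplan}).}
Let $n\ge0$. Define $0\le f(m)<pq$ by $rf(m)\equiv n-m\pmod{pq}$, and put $b_m=a_{pq}(f(m))\,[f(m)\le n/r]$. Then
$a_{pqr}(n)=\sum_{m=0}^{p-1}(b_m-b_{m+q})$.
\end{Lem}
The binary coefficients are well known, see \cite{LL}. If $pp'+qq^*=pq+1$, then
\begin{equation}\label{binary}
\Phi_{pq}(X)=\sum_{0\le x<q^*}\ \sum_{0\le i<p'}X^{xq+ip}-\sum_{q^*\le x<p}\ \sum_{p'-q\le i<0}X^{xq+ip}.
\end{equation}

Let $L(a)$ be the measure of ${\cal L}(a)=\bigcup_{d|a}[\log(d/2),\log d)$. Clearly
\begin{equation}\label{sub}
L(ab)\le\tau(b)L(a).
\end{equation}
The next result is due to Ford \cite{F1,F2}. In this form it is the case $k=1$ of Theorems 1.2 and 1.7 of \cite{Kou} taken together.

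\begin{Lem}\label{ford} {\rm (Ford).}
Let $S(y)$ be the sum of $L(a)/a$ over the squarefree $a$ with $P^+(a)\le y$. Then $S(y)\asymp(\log y)^2/\Delta(y)$ for $y\ge3$.
\end{Lem}

Besides standard upper bound sieves and the large sieve we use the following three facts.

(a) {\it The fundamental lemma} \cite[Chapter 6]{IK}. Let $P$ be a product of distinct primes $\le z$. Suppose that for each $d|P$ a finite sequence has $\gamma(d)X+r_d$ terms divisible by $d$, where $\gamma$ is multiplicative and $0\le\gamma(\ell)\le\min(4/\ell,1/2)$. Then, for $s\ge1$, the number of terms coprime to $P$ is
$$(1+O(e^{-s}))X\prod_{\ell|P}(1-\gamma(\ell))+O\Big(\sum_{d|P,\ d\le z^s}|r_d|\Big).$$

(b) {\it Points on a modular hyperbola}. Let $Q\le x$ and $(Q,tM)=1$, and let $I_1,I_2$ be intervals of length at most $x$. The number of $(u,v)\in I_1\times I_2$ with $uv\equiv t\pmod Q$ that lie in a given pair of classes modulo $M$ is
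$$\frac{\varphi(Q)|I_1||I_2|}{Q^2M^2}+O_\epsilon\Big(x^\epsilon\Big(\sqrt Q+\frac{|I_1|+|I_2|}Q\Big)\Big).$$
For $M=1$ this is the usual consequence of Weil's bound \cite{S}, and a linear change of variables gives the general case.

(c) {\it Bombieri--Vinogradov without the exceptional modulus} (see \cite[Lemma 2.2]{DF} or \cite[proof of Theorem 3.2]{May}). There is a $c_0>0$ such that for every large $x$ there is a $B$, equal to $1$ or a prime, with
$$\sum_{d\le x^{1/3},\ (d,B)=1}\ \max_{y\le2x}\ \max_{(a,d)=1}\Big|\pi(y;d,a)-\frac{\pi(y)}{\varphi(d)}\Big|\ll x\exp(-c_0\sqrt{\log x}).$$

\section{A construction for every $q$}
\subsection{Coefficients as sums along a progression}
We first put Kaplan's lemma in a symmetric form, close to the formulas of Bachman \cite{B1} and Bzd\c ega \cite{Bz}. Let $\langle y\rangle\in[0,p)$ be the residue of a real number $y$ modulo $p$. Fix a real $0\le\theta<p$ and integers $0<a,b<p$. For $x\in\mathbb Z$ and $y\in\mathbb R$ put
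\begin{gather*}
\chi(x,y)=[\langle x\rangle+\langle y\rangle\le\theta],\qquad g(x,y)=\chi(x,y)-\chi(x-a,y+a),\\
W(x,y)=W_{a,b}(x,y)=g(x,y)-g(x-b,y).
\end{gather*}
These functions have period $p$ in both variables. Call $(x,y)$ {\it reduced} if $0\le x<p$ and $-a\le y<p-a$. For a reduced point the definition gives
\begin{equation}\label{g}
g(x,y)=\begin{cases}1&\text{if }x<a,\ y\ge0,\ x+y\le\theta;\\
-1&\text{if }x\ge a,\ y<0,\ x+y\le\theta;\\ 0&\text{otherwise.}\end{cases}
\end{equation}
In particular $|W|\le1$. Expanding $W$ in terms of $\chi$ we find
\begin{equation}\label{signs}
W_{p-a,b}(x,y)=-W_{a,b}(x+a,y-a),\qquad W_{a,p-b}(x,y)=-W_{a,b}(x+b,y).
\end{equation}
Since $\chi(x,y)=\chi(x,\theta-x-y)$, we also have
\begin{equation}\label{swap}
W_{a,b}(x,y)=W_{b,a}(x,z),\qquad z=\theta-x-y.
\end{equation}
For integers $x_0,c$ with $p\nmid c$ and real numbers $y_0,\xi$ we consider
\begin{equation}\label{Sigma}
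\Sigma=\sum_{m=0}^{p-1}W_{a,b}(x_0+cm,\,y_0+\xi m).
\end{equation}

\begin{Lem}\label{dict}
Let $a\equiv\pm q^*$ and $b\equiv\pm r^*\pmod p$, with any signs. Let $cqr\equiv1\pmod p$, $c'pr\equiv1\pmod q$ and $\xi=c'p/q$. There are $x_1\in\mathbb Z$ and $y_1\in\mathbb R$ such that for all $0\le n<pqr$ we have $|a_{pqr}(n)|=|\Sigma|$, where
$$\theta=n/(qr),\qquad x_0=x_1+cn,\qquad y_0=y_1+\xi n.$$
\end{Lem}
{\it Proof}. By (\ref{signs}) we may take $a=q^*$ and $b=r^*$. Write $f(m)\equiv xq+ip\pmod{pq}$ with $0\le x<p$ and $p'-q\le i<p'$, and put $y=ip/q$. Then $(x,y)$ is reduced and is congruent to $(n-m)(c,\xi)$ modulo $p$. Comparing (\ref{binary}) with (\ref{g}) we get $b_m=g(x,y)$. As $q(c,\xi)\equiv(b,0)$, we also get $b_{m+q}=g(x-b,y)$. Now apply Lemma \ref{kaplan} and replace $m$ by $p-1-m$. \qed

\subsection{The construction}
{\it Proof of Theorem} \ref{construction}. Put $K=\max(u,v)$, $P=p/3$ and $E=K/3$. We may assume that $5K<2p/3$. Then $K^2\ge uv\ge p-3>15K/2-3$, and so $K\ge8$.

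Choose the signs so that $a=(p\pm v)/3$ and $b=(p\pm u)/3$ are integers. Then $a\equiv\pm q^*$, $b\equiv\pm r^*$ and $|a-P|,|b-P|\le E$. Let $\varepsilon=\pm1$ satisfy $\varepsilon\equiv-p\pmod3$. In Lemma \ref{dict} we can take $c=(1+\varepsilon p)/3$ and $c'=(\varepsilon q-\alpha)/3$, so that
\begin{equation}\label{step}
(c,\xi)=\tfrac13(1,-\sigma)+\varepsilon(P,P),\qquad \sigma=\alpha p/q.
\end{equation}
We claim that $\sigma\le2p/(2p-K)$. This is clear if $q>2p$ or $q=2p-u$. Otherwise $q=p+u$. As $3$ divides none of $p,u,q$, we then have $q\equiv-p\pmod3$, so $\alpha=1$ and $\sigma<1$.

Put $Y=y_0-\sigma t$ and $Z=\theta-t-Y$. As $t$ runs through $[2E,P-E]$, the number $Y$ runs through an interval of length $\sigma(P-3E)\le P-5E/2$, and $Z$ through one of length at most $P-3E$. We want
\begin{equation}\label{YZ}
E<Y<P-E,\qquad E<Z<P-E\qquad(2E\le t\le P-E).
\end{equation}
The first condition holds for $y_0$ in an interval of length at least $E/2>1$. Given such a $y_0$, the second holds for $\theta$ in a subinterval of $(0,p)$ of length at least $E$.

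Choose $n$ modulo $p$ so that $x_0\equiv0$. As $n$ varies modulo $q$, the class of $y_0$ modulo $p$ runs through a progression of difference $p/q<1$, so we can meet the first condition. As $n$ varies in the resulting class modulo $pq$, the number $\theta$ moves in steps of $p/r<1$, so we can also meet the second.

Let $2K\le m<p-K$ and $t=m/3$, and let $i\in\{0,1,2\}$ satisfy $i\equiv\varepsilon m\pmod3$. By (\ref{step}) and (\ref{YZ}), the $m$th point in (\ref{Sigma}) has the reduced form given in Table 1.

\begin{center}
{\bf Table 1:} {\tt The three kinds of terms}\\[2mm]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$i$&$(x,y)$&$x+y-\theta$&$g(x,y)$&$g(x-b,y)$&$W$\\ \hline
0&$(t,Y)$&$-Z$&1&0&1\\ \hline
1&$(t+P,Y+P)$&$2P-Z$&0&0&0\\ \hline
2&$(t+2P,Y-P)$&$P-Z$&0&$-1$&1\\ \hline
\end{tabular}
\end{center}
The values of $g$ follow from (\ref{g}). For $i=0$ we use $x<\min(a,b)$ and $\langle x-b\rangle\ge p-b\ge a$. For $i=1$ we use $x\ge b$ and $2P-Z>b$. For $i=2$ we use $x-b\ge P+E\ge a$ and $0<P-Z<b$.

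These $p-3K$ consecutive values of $m$ thus contribute at least $\lfloor2p/3\rfloor-2K$ to $\Sigma$. The other $3K$ terms are each at least $-1$. The final assertion follows from Dirichlet's theorem. \qed

\section{The structure of a coefficient close to $2p/3$}
In this section we prove Theorem \ref{converse}. Let $p$ be large and put $D=\max(1,D(p))$. If $D>p/1000$ we can take $u=p+1$ and $v=1$, so we assume that $D\le p/1000$. By Lemma \ref{dict} and (\ref{swap}) there is a sum (\ref{Sigma}) with
$$1\le a\le b<p/2,\qquad c\equiv\pm ab\pmod p,\qquad|\Sigma|\ge2p/3-D.$$
Each residue $x$ modulo $p$ occurs in exactly one of its terms. We always write $z=\theta-x-y$.

\begin{Lem}\label{low}
If $H$ of the $p$ points in {\rm(\ref{Sigma})} have $y\in[-a,0)$ modulo $p$, then $\Sigma\le p+a-H$. If $H$ of them have $z\in[-b,0)$ modulo $p$, then $\Sigma\le p+b-H$.
\end{Lem}
{\it Proof}. Put $\Psi(x)=[a\le\langle x-b\rangle\le\theta+a]-[a\le x\le\theta]$, so that $\sum_{x=0}^{p-1}\Psi(x)\le a$. Let $(x,y)$ be reduced. If $y<0$, then $W\le\Psi(x)$ by (\ref{g}). If $y\ge0$, then $W\le[x<a]\le\Psi(x)+1$. Summing gives the first assertion. We did not use $a\le b$, so the second follows from (\ref{swap}). \qed\\

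By (\ref{g}), at a reduced point we have $W\ge0$ if $x<a$, and $W\le0$ if $a\le x<a+b$. If $x\ge a+b$, then $W=[-a\le y<0]\,[-b\le z<0]$. Hence $\Sigma\ge-b$, and so $\Sigma$ must be positive.

Let $G\subset\mathbb R^3$ be the set of triples $(x,m,y)$ such that $(x,y)$ is the reduced form of the $m$th point, $x\ge a+b$ and $W(x,y)=1$. Put $N=|G|$ and $X=\min(a+b,p-a-b)$. On $G$ we have $\theta<x\le\theta+a+b$, so the values of $x$ lie among $X$ consecutive integers. From $\Sigma\le a+N\le p-b$ we get
\begin{equation}\label{basic}
a\le b\le p/3+D,\qquad N\ge2p/3-a-D\ge p/3-2D.
\end{equation}
Since $a\le(p-X)/2$ and $N\le X\le p/2$, it also follows that
\begin{equation}\label{dense}
N\ge p/6+X/2-D\ge5X/6-D>4X/5.
\end{equation}

\begin{Lem}\label{plane}
The set $G$ lies in a plane.
\end{Lem}
{\it Proof}. Suppose not. Then $3G:=G+G+G$ has at least $10N-20$ elements. This is a case of an inequality of Matolcsi and Ruzsa \cite{MaR}, and we recall the proof. It is clear for $N=4$. For $N>4$ remove a vertex $P$ of the convex hull so that the remaining set is still not planar. Some facet of the new hull has $P$ strictly on its outer side. Take three non-collinear points of $G$ on this facet. The ten triple sums of these points and $P$ that involve $P$ are distinct, and none is a triple sum of the remaining set. The inequality follows by induction.

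For $(x,m,y)\in3G$ we have $0\le m<3p$, $y\in[-3a,0)$ and $z':=3\theta-x-y\in[-3b,0)$. Moreover $m$ determines $x,y,z'$ modulo $p$, and $x$ determines $m$ modulo $p$. If $3b\le p$, it follows that $|3G|\le3p$, which contradicts (\ref{basic}).

If $3b>p$, then $N\ge X-D$ by (\ref{basic}). There are at most $3X$ values of $x$, each with at most three values of $m$. A pair $(x,m)$ admits at most two values of $y$. If it admits two, then for the larger one $-3D\le y<0$ and $-p-3D\le z'<-p$. This confines $x$ to at most $6D+1$ values. Hence $|3G|\le9X+3(6D+1)\le9N+30D$, again a contradiction. \qed\\

Let $G'$ be the projection of $G$ to the $(x,m)$-plane. It has $N$ points and lies in a coset of the lattice
$$\Lambda=\{(x,m)\in\mathbb Z^2:\ x\equiv cm\pmod p\},$$
which has covolume $p$. Let $\cal K$ be the convex hull of $G'$ and $|{\cal K}|$ its area. Let $\mu<p$ be the difference between the largest and the smallest $m$ on $G'$.

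\begin{Lem}\label{three}
One of the following holds.\\
{\rm(i)} $G'$ lies on a line of direction $(1,k)\in\Lambda$, with $1\le|k|\le3$ and $N\le p/|k|+1$.\\
{\rm(ii)} $0<|{\cal K}|\le bp/2$.\\
{\rm(iii)} $0<|{\cal K}|\le b\mu$ and $\mu\le2p/3+2D$.
\end{Lem}
{\it Proof}. By (\ref{dense}) two points of $G'$ differ by a vector $(1,k)$ with $0<|k|<p$. If $G'$ is collinear, then $(N-1)|k|<p$ and (i) holds. Suppose that $G'$ is not collinear.

The differences of points of $G'$ generate a sublattice of $\Lambda$ with a basis $(1,k)$, $(0,dp)$, where $d\ge1$. We show that $d=1$. The coset has one point with $0\le m<p$ above each integer $x$. The lines of direction $(1,k)$ divide these points into runs of $\rho$ or $\rho+1$ consecutive values of $x$, where $\rho=\lfloor p/|k|\rfloor\ge1$. The set $G'$ meets $\nu\ge2$ runs. If $d\ge2$, no two of these are adjacent, and so
$$N\le\nu(\rho+1)\le4(\nu-1)\rho\le4(X-N),$$
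contrary to (\ref{dense}).

By Lemma \ref{plane} there are real numbers $y_2,h,\lambda$ with $y=y_2+hx+\lambda m$ on $G$. The affine function $y_2+hx+\lambda m-y_0-\xi m$ takes values in $p\mathbb Z$ on $G'$. As $d=1$, it does so on the whole coset. Since $(p,0)\in\Lambda$, we conclude that $h$ is an integer.

On $\cal K$ the affine functions $y$ and $z$ lie in $[-a,0)$ and $[-b,0)$, and their slopes in $x$ are $h$ and $-h-1$. Each section of $\cal K$ with $m$ fixed therefore has length at most $b/\max(|h|,|h+1|)$. This gives (ii) unless $h\in\{0,-1\}$, in which case it gives $|{\cal K}|\le b\mu$.

If $h=0$, then for each of the $\mu+1$ integers $m$ between the extreme ones, the $m$th point has $y\equiv y_2+\lambda m\in[-a,0)$. If $h=-1$, these points likewise have $z\in[-b,0)$ modulo $p$. In both cases Lemma \ref{low} gives $\mu\le p+b-\Sigma\le2p/3+2D$. \qed\\

The next proof adapts the count of ``special'' integers of Zhao and Zhang \cite{ZZ,J}.

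\begin{Lem}\label{stable}
We have $a\ge p/3-11D$.
\end{Lem}
{\it Proof}. If $N\le\max(b+2,p/3+1)$, this follows from (\ref{basic}). That settles case (i) with $|k|=3$. It also settles case (ii), since $N\le2|{\cal K}|/p+2$ by Pick's theorem.

In the remaining cases we may assume that $N>b$. As $X\le2b$, two points of $G$ then differ by a vector $(b,\mu_1,\eta)$. Here $|\mu_1|\le2p/3+2D$, because $|\mu_1|\le2b$ in case (i) and $|\mu_1|\le\mu$ in case (iii). The bounds for $y$ and $z$ on $G$ give
\begin{equation}\label{eta}
-b\le-a<\eta<0.
\end{equation}

For $x$ modulo $p$ let $m(x)\in[0,p)$ and $y(x)\in[-a,p-a)$ be the index and the second coordinate of the point of (\ref{Sigma}) above $x$. Call $x$ {\it regular} if $m(x+b)-m(x)=\mu_1$. In that case $y(x+b)\equiv y(x)+\eta$. Otherwise $m(x+b)-m(x)$ equals a fixed number of absolute value $p-|\mu_1|\ge p/3-2D$. Hence there are at most $6D$ residues $x$ for which none of $x-b$, $x$, $x+b$ is regular.

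For reduced $(x,y)$ put $\tilde g(x,y)=2g(x,y)-[x<a]+[y<0]$. If $x<a$ and $y\ge0$, this is $1$ for $x+y\le\theta$ and $-1$ for $x+y>\theta$. If $x\ge a$ and $y<0$, the signs are reversed. Elsewhere it is $0$. For $0\le x<p$ put
$$\omega(x)=\tilde g(x,y(x))-\tilde g(x,y(x+b)).$$
Since $\Sigma=\sum_x\big(g(x,y(x))-g(x,y(x+b))\big)$, we have $2\Sigma=\sum_x\omega(x)$. Thus
\begin{equation}\label{omega}
2\Sigma-p\le\#\{x:\omega(x)=2\}-\#\{x:\omega(x)\le0\}.
\end{equation}

If $\omega(x)=2$ and $x\ge a$, then $x-a\le x+y(x+b)\le\theta<x+y(x)<x$. There are at most $a$ such $x$.

Now let $\omega(x)=2$ and $x<a$, so that $0\le y(x)\le\theta-x<y(x+b)<p-a$. By (\ref{eta}), $x$ is not regular. We claim that if one of its neighbours $x+b$ and $x'=x-b+p$ is regular, then $\omega\le0$ at that neighbour. Both neighbours lie in $[a,p)$.

If $x+b$ is regular, then $y(x+2b)=y(x+b)+\eta$, and so $x+b+y(x+2b)>\theta+b+\eta>\theta$. Hence $\omega(x+b)=-\tilde g(x+b,y(x+2b))\le0$.

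Let $x'$ be regular. We have $\omega(x')=\tilde g(x',y(x'))$, which is $0$ if $y(x')\ge0$. If $y(x')<0$, then $y(x)=y(x')+\eta+p$. Hence $x'+y(x')=x+y(x)-b-\eta<\theta$ and $\omega(x')=-1$. This proves the claim.

A residue can be a neighbour of two such $x$ only if it lies in $[b,a+b)\cap[p-b,p)$. This set contains at most $3D$ integers, by (\ref{basic}). So (\ref{omega}) gives $2\Sigma-p\le a+6D+3D$, and the lemma follows. \qed

\begin{Lem}\label{short}
There is a vector $(s,t)\in\Lambda$ with $1\le|s|\le9$ and $1\le t\le6$.
\end{Lem}
{\it Proof}. In case (i) take $\pm(1,k)$. Otherwise let $(s,t)$ be a primitive vector of $\Lambda$ with $|s|,|t|\le\sqrt p$, which exists by Minkowski's theorem. Then $st\ne0$, and we may take $t>0$.

The lines of direction $(s,t)$ through points of the coset cut $\cal K$ in $O(\sqrt p)$ chords. Let $l_0,l_1,\ldots$ be their lengths in units of $(s,t)$, and let $l$ be the largest. Consecutive chords span a trapezoid of area $p(l_i+l_{i+1})/2$ inside $\cal K$. Hence
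$$N\le\sum_i(l_i+1)\le|{\cal K}|/p+l+O(\sqrt p).$$
In case (ii) this gives $l\ge p/6-3D-O(\sqrt p)>p/7$. In case (iii) it gives $l\ge p/9-4D-O(\sqrt p)>p/10$. In both cases $l>\max(p/10,\mu/7)$. As $l|s|\le p$ and $lt\le\mu$, we are done. \qed\\

\noindent{\it Proof of Theorem} \ref{converse}. Put $u=t\,|3a-p|$ and $v=|3b-p|$. By (\ref{basic}) and Lemma \ref{stable} we have $1\le u,v\le198D$. From $s\equiv ct\equiv\pm abt$ we get $uv=jp+e$ with $e=\pm9s$. Neither $3a-p$ nor $3b-p$ is divisible by $3$, and $t\le6$. So $9\nmid uv$, and hence $j\ne0$. As $p$ is large it follows that $j\ge1$. Finally $uv\ge p-81$ forces $D>1$, that is, $D=D(p)$. \qed

\section{Splitting $jp+e$ into two small factors}
From now on $x$ is a large real number, and the notation of Sections 2 and 3 is no longer in force.

\subsection{The range where splittings are rare}
\begin{Prop}\label{rare}
Let $1\le K\le\frac12\sqrt{\log x}$. The number of primes $p\in(x,2x]$ for which {\rm(\ref{fact})} has a solution with $u,v\le K\sqrt x$ is $O(K^2x/(\Delta(x)\log x))$.
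\end{Prop}
{\it Proof}. We follow Ford's method \cite{F2}. A solution has $j\le2K^2$ and $u,v\ge j\sqrt x/(2K)$, and we may assume that $P^+(u)\le P^+(v)$. For given $j$, the number $u$ lies in one of $O(\log(4K^2/j))$ intervals $(y,2y]$ with $y\ge x^{1/3}$. We have
$$\sum_{j\le2K^2}(j/\varphi(j))^2\log(4K^2/j)\ll K^2.$$
So it is enough to show that for fixed $j,e,y$ the number of $p$ is
\begin{equation}\label{fixed}
\ll(j/\varphi(j))^2\,x/(\Delta(x)\log x).
\end{equation}

Put $\ell=P^+(u)$. By Rankin's method, the sum of $1/u$ over $u\ge x^{1/3}$ with $P^+(u)\le\exp(\sqrt{\log x})$ is $O(\exp(-\frac14\sqrt{\log x}))$. These $u$ may therefore be ignored. Thus $t<\ell\le t^2$ for some $t=x^{2^{-i}}\ge\exp(\frac12\sqrt{\log x})$ with $i\ge1$.

Let $b$ be the part of $v$ composed of primes $\ge\ell$, and write $uv=a\ell b$. Then $b\ge\ell$ and $P^+(a)\le t^2$. Since $u/\ell$ divides $a$, we also have $\log(y/\ell)\in{\cal L}(a)$ and $a\ge x^{1/3}/t^2$.

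Fix $a$ and $\ell$ that occur in this way. Then $x/(a\ell)\ge b/(3j)\ge\sqrt t$. The integer solutions $(p,b)$ of $a\ell b-jp=e$ with $x<p\le2x$ form a progression with $O(x/(a\ell))$ terms. We need those in which $pb$ has no prime factor $\le t$. This removes two classes for each prime $\le t$ not dividing $2aje$, so the upper bound sieve leaves
$$\ll\frac x{a\ell(\log t)^2}\Big(\frac a{\varphi(a)}\cdot\frac j{\varphi(j)}\Big)^2$$
solutions. The components of ${\cal L}(a)$ have length at least $\log2$, so the sum of $1/\ell$ over the possible $\ell$ is $O(L(a)/\log t)$. Also $1\ll a^{1/\log t}\exp(-2^i/3)$. The contribution of the index $i$ is therefore
$$\ll\Big(\frac j{\varphi(j)}\Big)^2\frac{8^i\exp(-2^i/3)\,x}{(\log x)^3}\sum_{P^+(a)\le t^2}\frac{L(a)}a\Big(\frac a{\varphi(a)}\Big)^2a^{1/\log t}.$$

Write $(a/\varphi(a))^2a^{1/\log t}=\sum_{d|a}f(d)$. The function $f$ is multiplicative and non-negative. For primes $\ell\le t^2$ it satisfies $f(\ell)\ll1/\ell+\log\ell/\log t$ and $f(\ell^k)\le4\ell^{k/10}$. Hence $\sum_{P^+(d)\le t^2}f(d)\tau(d)/d\ll1$. By (\ref{sub}) the sum over $a$ above is $\ll\sum_{P^+(a)\le x}L(a)/a$. Splitting off the squarefull part of $a$ and using (\ref{sub}) again, we see that this is $O(S(x))$. Summation over $i$ and Lemma \ref{ford} give (\ref{fixed}). \qed

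\subsection{The range where splittings are abundant}
\begin{Prop}\label{abundant}
For every $\epsilon>0$ there is a $T$ such that, for large $x$, all but at most $\epsilon x/\log x$ primes $p\in(x,2x]$ admit positive integers $j,u,v$ with
$$uv=jp+3,\qquad3\nmid uv,\qquad\max(u,v)\le5\sqrt{Tx\Delta(x)}.$$
\end{Prop}
We estimate a variance over the integers without prime factors up to $x^\eta$. The primes form a proportion of order $\eta$ of these integers, while the exceptional proportion will be $O(\eta^2)$.

Fix $0<\eta<1/2000$ and $T\ge1$, and let $x$ be large in terms of both. Implied constants do not depend on $\eta$ or $T$ unless this is indicated. Put
$$w=\eta^{-2},\qquad z=x^\eta,\qquad J=T\Delta(x),\qquad U=\sqrt{Jx},$$
$$V=\prod_{\ell\le z}\Big(1-\frac1\ell\Big),\qquad V_1=\prod_{w<\ell\le z}\Big(1-\frac1{\ell-1}\Big).$$
Call an integer {\it rough} if it has no prime factor $\le z$. By fact (a),
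\begin{equation}\label{rough}
\#\{1\le n\le y:\ n\text{ rough}\}=(1+O(\eta^2))Vy\qquad(y\ge x^{1/3}).
\end{equation}
Let $P_0$ be the product of the primes $\le w$ other than $3$, and let $\cal J$ be the set of $j\in(J,2J]$ with $j\equiv P_0\pmod{3P_0}$. If $j\in\cal J$ and $n$ is rough, then $jn+3$ has no prime factor $\le w$. Let $\cal A$ be the set of squarefree $a\le z^8$ that are composed of primes in $(w,z]$ and satisfy $\sum_{\ell|a}1/\ell\le8/w$.

\begin{Lem}\label{sets}
For each $a\in\cal A$ one can choose a set ${\cal D}(a)$ of divisors of $a$, any two of which differ by a factor of at least $2$, such that
$$\Omega:=\sum_{a\in\cal A}\frac{|{\cal D}(a)|}a\gg_\eta\frac{(\log x)^2}{\Delta(x)}.$$
\end{Lem}
{\it Proof}. Choose the divisors greedily in increasing order. Every divisor of $a$ then lies in $[d,2d)$ for some $d\in{\cal D}(a)$, and so $|{\cal D}(a)|\ge L(a)/\log4$.

Let $S'$ be the sum of $L(a)/a$ over all squarefree $a$ composed of primes in $(w,z]$. By (\ref{sub}) we have $S'\gg_\eta S(z)$. Summing over the same $a$, for any $f\ge0$ we also have
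$$\sum_a\frac{L(a)}a\sum_{\ell|a}f(\ell)\le S'\sum_{w<\ell\le z}\frac{2f(\ell)}\ell.$$
Taking $f(\ell)=\log\ell$ and $f(\ell)=1/\ell$, we see that each of the two further conditions defining $\cal A$ removes at most $S'/3$. Now use Lemma \ref{ford}. \qed\\

For $j\in\cal J$ and $a\in\cal A$ let ${\cal E}(j,a)$ be the set of rough $n$ for which $(jn+3)/a$ is a rough integer. This set is periodic. We write $\rho({\cal E})$ for the density of a periodic set $\cal E$.

\begin{Lem}\label{count}
Let $\cal E$ be either ${\cal E}(j,a)$ or ${\cal E}(j,a)\cap{\cal E}(j',a')$ with $j'\ne j$. Let $d|a$, let $1\le Q\le2U$ be rough, and let $(jt+3,Q)=1$. The number of pairs of integers $(u,v)$ such that
$$U<du\le2U,\qquad n:=\frac{auv-3}j\in{\cal E}\cap(x,2x],\qquad n\equiv t\pmod Q$$
is $(1+O(\eta^2))\,\rho({\cal E})\,xV(\log2)/Q$.
\end{Lem}
{\it Proof}. We treat the intersection. For ${\cal E}(j,a)$ one omits everything involving $j'$ and $a'$. The size conditions define a region ${\cal R}\subset[0,5U]^2$ of area $|{\cal R}|=jx(\log2)/a$, and the congruence reads $auv\equiv jt+3\pmod Q$.

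Cut the range of $u$ into $H=\lfloor x^{1/8}\rfloor$ equal parts. Over each part, $\cal R$ lies between two rectangles whose areas have ratio $1+O(1/H)$. By fact (b), for any $M'$ coprime to $Q$, the number of solutions of the congruence in $\cal R$ that lie in a given pair of classes modulo $M'$ is
\begin{equation}\label{classes}
\frac{\varphi(Q)|{\cal R}|}{(QM')^2}+O\Big(\frac{x^{9/10}}Q\Big).
\end{equation}

Let $B$ be the product of the primes dividing $3aa'jj'(j-j')$, and put $M=jB^2\le z^{33}$. The integrality of $n$, and the conditions defining $\cal E$ at the primes dividing $B$, depend only on $(u,v)$ modulo $M$. Fix a pair of classes modulo $M$ satisfying them. At each other prime $\ell\le z$ we have $\ell>w$, and the condition is
$$\ell\nmid uv\,(auv-3)\,(j'(auv-3)+3j).$$
This removes a proportion $\gamma(\ell)\le4/\ell$ of the pairs modulo $\ell$.

Apply fact (a) with $z^s=x^{1/100}$, so that $e^{-s}\ll\eta^2$. By (\ref{classes}) the remainders add up to $O(x^{0.93}/Q)$. The main term exceeds $xz^{-75}/Q$, so they are negligible. Also $\varphi(Q)\sim Q$, since $Q$ is rough. Summing over the classes modulo $M$, we find that the required number is $(1+O(\eta^2))\kappa|{\cal R}|/Q$, where $\kappa$ is the density of the pairs $(u,v)\in\mathbb Z^2$ with $(auv-3)/j\in\cal E$.

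In such a pair $u$ is rough, and $uv$ lies in the set $\{(jn+3)/a:n\in{\cal E}\}$. That set has density $a\rho({\cal E})/j$ and a period composed of primes $\le z$. Multiplication by a rough $u$ permutes the classes modulo this period. Hence $\kappa=Va\rho({\cal E})/j$, and the lemma follows. \qed

\begin{Lem}\label{local}
For $a,a'\in\cal A$, with $j,j'$ running over $\cal J$, we have
\begin{align*}
\sum_j\rho({\cal E}(j,a))&\ge(1-O(\eta^2))\,|{\cal J}|VV_1/a,\\
\sum_{j\ne j'}\rho({\cal E}(j,a)\cap{\cal E}(j',a'))&\le(1+O(\eta^2))\,|{\cal J}|^2VV_1^2/(aa').
\end{align*}
\end{Lem}
{\it Proof}. Each density is $V$ times the product, over $w<\ell\le z$, of the proportion of the $n$ coprime to $\ell$ that satisfy the condition at $\ell$. If $\ell\nmid j$, the proportion with $\ell\,\|\,jn+3$ is $1/\ell$ and that with $\ell\nmid jn+3$ is $1-1/(\ell-1)$. If $\ell|j$, these proportions are $0$ and $1$.

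Thus $\rho({\cal E}(j,a))\ge VV_1/a$ when $(a,j)=1$. The number of other $j\in\cal J$ is at most $\sum_{\ell|a}2J/(P_0\ell)\ll|{\cal J}|/w$. This gives the first bound.

For the second, put $g=(a,a')$. The intersection is empty unless $g\,|\,j-j'$. The proportion at $\ell$ is at most $1/\ell$ if $\ell|aa'$. If $\ell\nmid aa'jj'(j-j')$, it equals $1-2/(\ell-1)\le(1-1/(\ell-1))^2$. Since $\sum_{\ell|aa'}1/\ell\le16/w$, the density of the intersection is at most
$$(1+O(1/w))\frac{VV_1^2g}{aa'}\,\Theta(j)\Theta(j')\Theta(j-j'),\qquad\Theta(m)=\prod_{\substack{\ell|m,\ \ell>w\\ \ell\nmid aa'}}\Big(1-\frac1{\ell-1}\Big)^{-2}.$$
The product of the three values of $\Theta$ is at most the mean of their cubes. Write $\Theta(m)^3=\sum_{k|m}f(k)$. Here $f$ is multiplicative, is supported on squarefree $k$ coprime to $3P_0aa'$, and satisfies $0\le f(\ell)\ll1/\ell$.

Each $j\in\cal J$ has at most $|{\cal J}|/g$ partners $j'\ne j$ with $g\,|\,j-j'$, so there are at most $|{\cal J}|^2/g$ such pairs. For $k$ in the support of $f$, only $O(|{\cal J}|^2/(gk))$ of them have $k|j$, $k|j'$ or $k\,|\,j-j'$. As $\sum_{k>1}f(k)/k\ll1/w=\eta^2$, the second bound follows. \qed\\

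\noindent{\it Proof of Proposition} \ref{abundant}. Let $\cal N$ be the set of rough $n\in(x,2x]$. For $n\in\cal N$ and $j\in\cal J$ let $R_j(n)$ be the number of quadruples $(a,d,u,v)$ with
$$a\in{\cal A},\quad d\in{\cal D}(a),\quad u,v\text{ rough},\quad jn+3=auv,\quad U<du\le2U.$$
Put $R(n)=\sum_jR_j(n)$. If $R(p)>0$, then $jp+3=(du)(av/d)$ is a factorization of the required kind.

Given $j$ and $n$, the number $a$ is determined. The rough number $uv<x^2$ has at most $4^{1/\eta}$ divisors, and each $u$ allows at most one $d$. Hence
\begin{equation}\label{diag}
R_j(n)\le4^{1/\eta}.
\end{equation}

Put $\mu=|{\cal J}|VV_1\Omega\log2$. By Lemma \ref{sets} we have $\mu\gg_\eta T$, so we can fix $T$ such that $\mu\ge4^{1/\eta}\eta^{-2}$. Lemma \ref{count} with $Q=1$ and Lemma \ref{local} give
\begin{equation}\label{first}
\sum_{n\in\cal N}R(n)\ge(1-O(\eta^2))\,xV\mu.
\end{equation}

Let $j\ne j'$. In $\sum_nR_j(n)R_{j'}(n)$ fix the variables $a,d,a',d'$ and $u'$. What remains is counted by Lemma \ref{count} with ${\cal E}={\cal E}(j,a)\cap{\cal E}(j',a')$, $Q=u'$ and $j't\equiv-3\pmod{u'}$. The coprimality condition holds because $j'(jt+3)\equiv3(j'-j)$ and $u'$ is rough. By (\ref{rough}), the sum of $1/u'$ over the rough $u'\in(U/d',2U/d']$ is $(1+O(\eta^2))V\log2$. With Lemma \ref{local} we obtain
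$$\sum_{j\ne j'}\sum_{n\in\cal N}R_j(n)R_{j'}(n)\le(1+O(\eta^2))\,xV\mu^2.$$

Combining this with (\ref{rough}), (\ref{diag}) and (\ref{first}), we get
$$\sum_{n\in\cal N}(R(n)-\mu)^2\le(2+O(\eta^2))xV\mu^2-(2\mu-4^{1/\eta})\sum_{n\in\cal N}R(n)\le O(\eta^2xV\mu^2).$$
So the number of $n\in\cal N$ with $R(n)=0$ is $\ll\eta^2xV\ll\eta x/\log x$. Every prime in $(x,2x]$ lies in $\cal N$, and $\eta$ can be taken as small as we please. \qed

\section{The proofs of Theorem \ref{main} and Theorem \ref{exc}}
{\it Proof of Theorem} \ref{main}. Fix $0<\epsilon<1$. Apply Theorem \ref{converse} together with Proposition \ref{rare} for $K=\epsilon\sqrt{\Delta(x)}$, and Theorem \ref{construction} together with Proposition \ref{abundant}. For large $x$ we find that all but $O(\epsilon x/\log x)$ primes $p\in(x,2x]$ satisfy
$$\frac\epsilon C\sqrt{x\Delta(x)}\le D(p)\le25\sqrt{Tx\Delta(x)}+1.$$
The upper bound is realized by all the $q$ and $r$ described in Theorem \ref{construction}. Since $\psi(p)\to\infty$ and $\epsilon$ is arbitrary, the result follows on summing over dyadic intervals. \qed\\

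\noindent{\it Proof of Theorem} \ref{exc}. 1) The lower bound is immediate from Theorem \ref{converse}. For the upper bound we use a smoothing device as in Garaev \cite{Ga}. Let $H=\lceil2p^{3/4}\rceil$ and count the solutions of
$$(3u_1+3u_2+1)(3v_1+3v_2+1)\equiv3\pmod p,\qquad0\le u_1,u_2,v_1,v_2<H,$$
by means of additive characters. The trivial pair of characters contributes $(p-1)H^4/p^2$. By Weil's bound for Kloosterman sums and Parseval's identity, the others contribute at most $2\sqrt p\,H^2$ in absolute value. So there is a solution, and Theorem \ref{construction} gives $D(p)\le30H+1$.

2) Put $J=\lfloor x^\epsilon/30\rfloor$ and let $p\in(x,2x]$. Suppose that a prime $\ell\in(\sqrt x/2,\sqrt x]$ divides $jp+3$, where $1\le j\le J$ and $3\nmid j$. Then Theorem \ref{construction} gives $D(p)\le25J\sqrt x+1\le p^{1/2+\epsilon}$. The exceptional $p$ thus avoid at least $J/2$ classes modulo each such $\ell$. By the large sieve \cite[Chapter 7]{IK} their number is $\ll x/\sum_\ell(J/\ell)\ll x^{1-\epsilon}\log x$. Now sum over dyadic intervals.

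3) We choose $p$ so that all the relevant numbers $jp+e$ have few divisors. Put $\lambda=\log\log x$ and $K=(\log x)^{1/4}\lambda^{-3/2}$. By Theorem \ref{converse} it is enough to find a prime $p\in(x,2x]$ for which (\ref{fact}) has no solution with $u,v\le K\sqrt x$.

Let $F(n)$ be the product of the $jn+e$ with $1\le j\le2K^2$ and $1\le|e|\le81$, and let $k\asymp K^2$ be the number of distinct fractions $e/j$. Modulo a prime $\ell>\log x$, the polynomial $F$ has exactly $k$ roots, none of them $0$. Put
$$R=2\lceil5k\lambda\rceil,\qquad z=x^{1/(10R+10)},$$
so that $\log z\asymp\lambda^2\sqrt{\log x}$. Let $\cal P$ be the set of primes in $(\log x,z]$ other than the $B$ of fact (c). Then $\sum_{\ell\in\cal P}(k+1)/(\ell-1)\le k\lambda$. Hence the products
$$V_k=\prod_{\ell\in\cal P}\Big(1-\frac k{\ell-1}\Big),\qquad\prod_{\ell\in\cal P}\Big(1-\frac{k+1}\ell\Big)=V_k\prod_{\ell\in\cal P}\Big(1-\frac1\ell\Big)$$
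are both at least $\exp(-2k\lambda)$.

We sift by $\cal P$ with Brun's pure sieve, truncating inclusion-exclusion at $R$ primes for an upper bound and at $R+1$ primes for a lower bound. Truncation changes either product by at most $(k\lambda)^{R+1}/(R+1)!\le\exp(-10k\lambda)$, which is negligible. The moduli that occur are at most $x^{1/10}$, and each comes with at most $(k+1)^{R+1}=\exp(o(\sqrt{\log x}))$ classes.

Call a prime $p\in(x,2x]$ {\it good} if $F(p)$ has no prime factor in $\cal P$. By fact (c) there are $(1+o(1))V_kx/\log x$ good primes.

Suppose that a good prime has a solution of (\ref{fact}) with $u,v\le K\sqrt x$. Then $j\le2K^2$, $u\ge\sqrt x/(2K)$, and $u$ has no prime factor in $\cal P$. Fix such $j,e,u$. Then $p$ lies in one of at most $81$ classes modulo $u$. In these classes we bound the indicator function of the good primes $n$ by the product of two non-negative weights. One is Brun's upper bound weight for $nF(n)$ and $\cal P$. The other is an upper bound sieve weight of level $x^{1/10}$ for $n$ and the primes $\ell\le x^{1/100}$ with $\ell\notin\cal P$ and $\ell\nmid u$.

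The moduli of the two weights are coprime to each other and to $u$. So the main terms multiply, and the remainder is $O(x^{1/4})$. The number of good primes in these classes is therefore
$$\ll\frac xu\,V_k\prod_{\ell\le x^{1/100},\ \ell\nmid u}\Big(1-\frac1\ell\Big)\ll\frac\lambda u\cdot\frac{V_kx}{\log x}.$$
The possible $u$ lie in $O(\lambda)$ dyadic intervals, and in each they have density $O(\lambda/\log z)$. Hence $\sum1/u\ll\lambda^2/\log z$. There are $O(k)$ pairs $(j,e)$, so the proportion of good primes that have a solution is $\ll k\lambda^3/\log z\ll\lambda^{-2}$. For large $x$ some good prime therefore has none. \qed

\end{document}
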